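\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{defintro}{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Galois groupoid of $P_1$ over fields of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

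\begin{document}

\begin{abstract}
Casale proved that, over the rational functions, the Galois groupoid of the first Painlev\'e equation is the whole pseudogroup preserving the transverse area form. We determine exactly which growth conditions on meromorphic coefficients leave this true. There are two critical growths, that of the Stokes multipliers and that of the tau function, and neither dominates the other. Over any differential field in which no function reaches one of them, the groupoid is maximal and the equation is irreducible. Each of them is attained by two independent first integrals.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Galois groupoid of a foliation, due to B.~Malgrange \cite{Mal}, records the partial differential equations satisfied by its holonomy. Like a Galois group, it depends on the field in which the coefficients of these equations are taken. A precise form of the following definition is given in \ref{def:gal}.

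\begin{defintro}
The Galois groupoid of a foliation over a field $K$ consists of the local transformations which preserve the foliation and all its differential invariants with coefficients in $K$.
\end{defintro}

For the first Painlev\'e equation the two extreme cases are known. Over the rational functions the groupoid is as large as possible, by the theorem of G.~Casale \cite{Ca}. Over the field of all meromorphic functions it is as small as possible, since the Painlev\'e property provides two global first integrals. In this article we locate the transition.

\subsection{Statement of the results}

Put $z=y'$. The equation $P_1\colon y''=6y^2+x$ corresponds to the vector field
$$
X=\partial_x+z\,\partial_y+(6y^2+x)\,\partial_z ,
$$
whose foliation is defined by the closed form $\gamma=i_X(dx\wedge dy\wedge dz)$. Let $\Inv(\gamma)$ be the pseudogroup of germs preserving $\gamma$, and let $\M$ be the field of meromorphic functions on $\CC^3$. A \emph{coefficient field} is a field $K$ with $\CC(x,y,z)\subset K\subset\M$ which is stable under $\partial_x,\partial_y,\partial_z$.

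For $f\in\M$ and $\rho\in[1,\infty)^3$, let $T_f(\rho)$ be the Nevanlinna characteristic of $f$ on the polydisc $|x|\le\rho_1$, $|y|\le\rho_2$, $|z|\le\rho_3$. Set
$$
r=\max\big(\rho_1^{1/4},\rho_2^{1/2},\rho_3^{1/3}\big),\qquad \sigma=r^5,\qquad \tau=\rho_1^2\,r^2 ,
$$
so that
$$
\sigma\asymp\rho_1^{5/4}+\rho_2^{5/2}+\rho_3^{5/3},\qquad
\tau\asymp\rho_1^{5/2}+\rho_1^2\rho_2+\rho_1^2\rho_3^{2/3}.
$$
Here $A\lesssim B$ means that $A/B$ is bounded above on the whole range of the variables, and $\asymp$ means that both inequalities hold. We call a coefficient field \emph{subcritical} if it contains no $f$ with $T_f\gtrsim\sigma$ and no $f$ with $T_f\gtrsim\tau$.

\medskip
\noindent\textbf{Theorem \ref{main}.} \emph{Over every subcritical field $K$, the Galois groupoid of $P_1$ is $\Inv(\gamma)$. Moreover, if $H$ is a nonconstant first integral in any differential extension of $K$, the derivatives $\partial_y^i\partial_z^jH$, $i+j\geq1$, are algebraically independent over $K$.}

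\medskip
The case $K=\CC(x,y,z)$ of the first assertion is the main theorem of \cite{Ca}. The irreducibility theorem of \cite{Ca} also extends to every subcritical field (Theorem \ref{irred}).

The hypothesis is optimal. Let $\varphi\gtrsim\log 2r$ be any function of $\rho$, nondecreasing in each variable. Let $\M_\varphi$ be the field of those $f\in\M$ which satisfy $T_f(\rho)\le C\varphi(C\rho)$ for some $C\geq 1$.

\medskip
\noindent\textbf{Theorem \ref{dichotomy}.} \emph{If $\varphi\gtrsim\sigma$ or $\varphi\gtrsim\tau$, then $\M_\varphi$ contains two independent first integrals of $P_1$. In every other case the Galois groupoid of $P_1$ over $\M_\varphi$ is $\Inv(\gamma)$.}

\medskip
Thus no intermediate groupoid occurs over a growth class. For example, the groupoid is maximal over the meromorphic functions of order less than $5/2$ on $\CC^3$. It is even enough to restrict the growth in a single variable, leaving the other two free. The critical orders are then $5/4$ for $x$, $1$ for $y$ and $2/3$ for $y'$ (Corollary \ref{examples}).

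\subsection{Galois groupoids, monodromy and growth}

The irreducibility of the solutions of $P_1$ was proved by K.~Nishioka \cite{Ni} and H.~Umemura \cite{Um}. Casale \cite{Ca} computed the groupoid by a method going back to J.~Drach. Cartan's classification leaves three structures to be excluded: first integrals, foliations of codimension one and transverse affine structures. These are ruled out by expanding along the degeneration to $y''=6y^2$.

Later work changed the equation. Cantat and Loray \cite{CL} treated $P_6$, Casale and Weil \cite{CW} treated $P_2(0)$ and a subfamily of $P_3$, and Casale and Davy \cite{CD} treated all six families for very general parameters. Recently Nogueira and Reis \cite{NR} classified the transversally imprimitive Painlev\'e equations. These works use rational or algebraic coefficients, and we know of no earlier computation over growth classes. An expansion in the degeneration parameter is not available for such coefficients, since they have essential singularities at infinity.

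Our proof borrows several ideas. We keep the three cases of \cite{Ca}, but reach them through the Galois groups of the variational equations, in the spirit of \cite{CW}. As in \cite{CL}, invariant structures are carried to the monodromy surface. We show that they are invariant under the five tori of that surface; tori of this kind appear in the wild dynamics of Klime\v s \cite{Kl} and of Paul and Ramis \cite{PR}.

The asymptotic expression of Stokes data by periods is classical, see \cite{KK,GMN,Br,LL}; we prove the uniform version that we need. The averaging of periodic divisors goes back to Ronkin \cite{Ro}, and our convexity argument is a quantitative relative of Bochner's tube theorem. The upper bound $\tau$ is a version, uniform in the initial data, of the bound $5/2$ for the order of the solutions \cite{Sh,St}.

The main new step is the lower bound in the proof of Proposition \ref{key}. A meromorphic map defined on one of the five tori has a real invariant $\nu$. The sign of $\nu$ decides which of $\sigma$ and $\tau$ bounds the growth from below, on all polydiscs at once.

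\subsection{Organisation of the article}

The first part contains the definitions and a criterion for maximality. In the second part we prove the growth estimate and check the three conditions of the criterion, one in each subsection. The third part treats irreducibility and constructs the first integrals of critical growth. The WKB estimates are proved in the appendix.

\section{The Galois groupoid over a field of meromorphic functions}

\subsection{Characteristic functions}

A tuple $g=(g_0,\dots,g_N)$ of entire functions is \emph{reduced} if its common zeros have codimension at least two. Let $m_g(\rho)$ be the mean of $\log\|g\|$ on the torus of radii $\rho$. It is nondecreasing in each $\rho_i$. For reduced $g$ put
$$
T_g(\rho)=1+m_g(\rho)-m_g(1,1,1).
$$
If $f=g_1/g_0$ with $g=(g_0,g_1)$ reduced, set $T_f=T_g$. For an arbitrary representation of $f$ as a quotient, $T_f\le m_g+O(1)$. It follows that $T_{f_1+f_2}$ and $T_{f_1f_2}$ are at most $T_{f_1}+T_{f_2}+O(1)$. Also $T_{1/f}=T_f$, and $T_f\lesssim\log2r$ for rational $f$.

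\begin{lemma}\label{nev}
\begin{enumerate}
\item Let $U\not\equiv-\infty$ be plurisubharmonic on $\CC^d$, with torus means $m(\rho)$. For $\rho\in[1,\infty)^d$, the Laplacian of $\zeta\mapsto U(\rho_1\zeta_1,\dots,\rho_d\zeta_d)$ has mass $\lesssim 1+m(\rho)-m(1,\dots,1)$ on $\{\max|\zeta_i|<1/2\}$.
\item If $f'$ is a first partial derivative of $f\in\M$, then $T_{f'}(\rho)\lesssim T_f(4\rho)$.
\item Let $g$ be reduced and $g_0\neq0$. Some linear combination $f$ of the $g_i/g_0$ satisfies $T_f(\rho)\ge T_g(\rho)-O(\log^42r)$ whenever all the $\rho_i$ are powers of $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Jensen's formula in $\zeta_1$, the mass of $\Delta_{\zeta_1}$ is at most a constant times
$$
\int_{|\zeta_2|,\dots,|\zeta_d|<1/2}\big[m(\rho_1,\rho_2|\zeta_2|,\dots)-m(\rho_1/2,\rho_2|\zeta_2|,\dots)\big].
$$
The first term is at most $m(\rho)$. The second mean is at least $m(1/2,|\zeta_2|,\dots)$, which is integrable. The other variables are treated in the same way.

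(2) Write $f=g_1/g_0$ with $g$ reduced, $W=g_0g_1'-g_1g_0'$ and $f^\#=|W|/\|g\|^2$. Then $f'=W/g_0^2$ and $\|(g_0^2,W)\|\le\|g\|^2(1+f^{\#2})^{1/2}$. Average the logarithm of this inequality over the tori with radii in $\prod[\rho_i,2\rho_i]$. The Laplacian of $\log\|g\|$ in the variable of differentiation is $2f^{\#2}$, so by (1) the average of $f^{\#2}$ is $\lesssim T_f(4\rho)$. Concavity of the logarithm concludes.

(3) For almost every unit vector $c$, the pair $(g_0,c\cdot g)$ is reduced. Let $D(c,\rho)\geq0$ be the torus mean of $\log(\|g\|/|c\cdot g|)$. Then $f=c\cdot g/g_0$ satisfies $T_f\ge T_g-D(c,\rho)-O(1)$. The average of $D(c,\rho)$ over $c$ is a finite constant independent of $\rho$. Hence $\sum_{k\in\mathbb N^3}(1+|k|)^{-4}D(c,2^k)$ converges for almost every $c$.
\end{proof}

By (2), each $\M_\varphi$ is a coefficient field.

\subsection{Transverse frames and differential invariants}

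Let $\mm=(\xi,\eta)\subset\CC[[\xi,\eta]]$ and $J_q=\mm/\mm^{q+1}$. Let $S^m$ be the space of homogeneous polynomials of degree $m$. For a function $H$, put
$$
\hat H=H(x,y+\xi,z+\eta)-H(x,y,z)\mod\mm^{q+1}.
$$
If $XH=0$, then $\hat H$ satisfies the linear system
\begin{equation}\label{ve}
\nabla\hat H=0,\qquad \nabla=X+\eta\,\partial_\xi+(12y\xi+6\xi^2)\,\partial_\eta ,
\end{equation}
where $X$ acts on the coefficients. The operator $\nabla$ is a derivation of $\M\otimes J_q$.

Let $\Gamma_q$ be the group of automorphisms of the algebra $J_q$, and $G_q\subset\Gamma_q$ the group of jets of area-preserving maps. The group $G_q$ is connected and $G_1=SL_2$. Its Lie algebra is $S^2\oplus\dots\oplus S^{q+1}$ with the truncated Poisson bracket.

A \emph{transverse frame} of order $q$ at a point is a pair $(\hat H_1,\hat H_2)$, where $H_1,H_2$ are local first integrals with $dH_1\wedge dH_2\ne0$ at that point. The space of frames is $\CC^3\times\Gamma_q$, and \eqref{ve} lifts $X$ to it. A germ preserving the foliation acts on frames by pulling back first integrals. Over each point it acts by a left translation of $\Gamma_q$, which belongs to $G_q$ if the germ preserves $\gamma$.

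\begin{definition}\label{def:gal}
A differential invariant over a coefficient field $K$ is an element of some $K(\Gamma_q)$ which is killed by the lift of $X$. The Galois groupoid $\Gal_K(P_1)$ consists of the germs which preserve the foliation and all these invariants.
\end{definition}

For $K=\CC(x,y,z)$ this is the description of Malgrange's groupoid by its invariants, see \cite[\S1.2]{Ca} and \cite{CD}. The determinant of the linear part of a frame is an invariant, so $\Gal_K(P_1)\subset\Inv(\gamma)$ for every $K$.

\subsection{A criterion for maximality}

\begin{proposition}\label{criterion}
Let $K$ be a coefficient field such that
\begin{enumerate}
\item every first integral in $K$ is constant;
\item for every $m\ge1$, the subspace $K\otimes S^m$ of $K\otimes J_m$ contains no $\nabla$-stable line;
\item $K\otimes S^2$ has no $\nabla$-stable complement in $K\otimes J_2$.
\end{enumerate}
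Then both conclusions of Theorem \ref{main} hold over $K$.
\end{proposition}

Conditions (2) and (3) say that there is no invariant transverse web and no invariant transverse affine connection.

\begin{proof}
We use Picard--Vessiot theory \cite[Chapters 1, 2]{PS} over $(K,X)$, whose constants are $\CC$ by (1). The vector field $\nabla-X$ is Hamiltonian. So \eqref{ve} has a Picard--Vessiot field $L$ generated by a fundamental matrix $Y\in G_q(L)$, and its Galois group $\G_q$ is an algebraic subgroup of $G_q$. It maps onto the Galois groups of lower order. The $\G_q$-stable subspaces of $J_q$ correspond to the $\nabla$-stable subspaces of $K\otimes J_q$.

\emph{We have $\G_q=G_q$.} A proper algebraic subgroup of $SL_2$ permutes a finite set of lines of $S^1$, and their product is a stable line in some $S^m$. So (2) gives $\G_1=SL_2$.

The kernel of $G_2\to G_1$ is the irreducible representation $S^3$, so $\G_2$ either contains it or meets it trivially. In the second case $\G_2\simeq SL_2$ is reductive, which contradicts (3). Thus $\G_2=G_2$.

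For $q>2$, the graded Lie algebra associated with $\operatorname{Lie}\G_q$ contains $S^2$ and $S^3$. Since the brackets $\{S^3,S^k\}$ span $S^{k+1}$, it is all of $\operatorname{Lie}G_q$.

\emph{The groupoid.} Let $I(h)\in K(\Gamma_q)$ be an invariant. The entries of $Y^{-1}h$ are constants of the lift of $X$, so $I(h)=I_0(Y^{-1}h)$ with $I_0\in\CC(\Gamma_q)$. Since $I$ is fixed by $\G_q=G_q$, the function $I_0$ is invariant under left translation by $G_q$. As $Y\in G_q(L)$, we get $I=I_0$. Therefore $\Inv(\gamma)$ preserves $I$.

\emph{The derivatives.} Let $H$ be a first integral in an extension of $(K,\partial_x,\partial_y,\partial_z)$, nonconstant in the sense that $dH\neq0$. Then $\hat H$ has a nonzero linear part. The polynomials in $K[J_q]$ vanishing at $\hat H$ form a differential ideal. Over $L$, and in the constant variables $Y^{-1}h$, it is generated by a $G_q$-stable ideal of $\CC[J_q]$. The zero set of the latter contains a jet with nonzero linear part. Such jets form a single dense orbit of $G_q$, because a germ of submersion is the first component of an area-preserving germ. Hence the ideal is zero.
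\end{proof}

\section{The Galois groupoid of $P_1$}

\begin{theorem}\label{main}
If $K$ is subcritical, then $\Gal_K(P_1)=\Inv(\gamma)$. For every nonconstant first integral $H$ in a differential extension of $K$, the derivatives $\partial_y^i\partial_z^jH$, $i+j\ge1$, are algebraically independent over $K$.
\end{theorem}

For $p=(x,y,z)$ and $t\in\CC^*$, write $t\cdot p=(t^4x,t^2y,t^3z)$ and $\langle p\rangle=\max(|x|^{1/4},|y|^{1/2},|z|^{1/3})$. A \emph{cone} is a set stable under $p\mapsto t\cdot p$ for $t>0$.

\subsection{Preliminary study of the Stokes multipliers}

The equation $P_1$ governs the isomonodromic deformations of
\begin{equation}\label{lax}
\frac{d\psi}{d\lambda}=A(\lambda;p)\,\psi,\qquad
A=\begin{pmatrix}-z&2\lambda^2+2y\lambda+2y^2+x\\ 2(\lambda-y)&z\end{pmatrix}.
\end{equation}
The eigenvalues of $A$ are $\pm\mu$, where
$$
\mu^2=Q_p(\lambda)=4\lambda^3+2x\lambda+u,\qquad u=z^2-4y^3-2xy.
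$$
Let $\Sigma_k$ be the sector $|\arg\lambda-2\pi k/5|<\pi/5$. In it, let $\varpi$ be the square root of $\lambda$ with $\Re\varpi^5<0$.

We use the following known facts. See \cite{KK,Ka} and \cite[\S2]{Mas}, where the bijectivity is proved, and \cite{Si} for the dependence on parameters. We have changed the numbering of the multipliers and their normalising constants.

\begin{theorem}\label{rh}
For $k\in\ZZ$, the system \eqref{lax} has a solution $\psi_k$, entire in $(\lambda,p)$, with
$$
\psi_k\sim C_k\,e^{\frac45\varpi^5+x\varpi}\begin{pmatrix}\varpi^{1/2}\\ \varpi^{-1/2}\end{pmatrix}
\qquad(\lambda\to\infty\text{ in }\Sigma_k).
$$
The constants $C_k$ can be chosen so that $\det(\psi_k,\psi_{k+1})=1$ and $\psi_{k+5}=-\psi_k$. The Stokes multipliers $s_n=\det(\psi_{2n-1},\psi_{2n+1})$, $n\in\ZZ/5$, are entire first integrals and satisfy
\begin{equation}\label{cluster}
s_{n-1}s_{n+1}=1+s_n .
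\end{equation}
Every solution of $P_1$ is meromorphic on $\CC$, and $(s_n)$ is a bijection from the set of solutions onto the surface defined by \eqref{cluster} in $\CC^5$.
\end{theorem}

By \eqref{cluster}, the pair $(s_n,s_{n+1})$ identifies the part of this surface where $s_ns_{n+1}\ne0$ with $(\CC^*)^2$. Put
$$
a_n=\log s_n,\qquad \alpha=(a_n,a_{n+1}),\qquad \Omega_n=\{s_ns_{n+1}\neq0\}\subset\CC^3.
$$

\begin{lemma}\label{descent}
The Jacobian $\partial\alpha/\partial(y,z)$ does not vanish on $\Omega_n$. Every meromorphic first integral on $\Omega_n$ is of the form $F\circ\alpha$, with $F$ meromorphic on $\CC^2$ and periodic under $(2\pi i\ZZ)^2$.
\end{lemma}

\begin{proof}
The map $(s_n,s_{n+1})\colon\Omega_n\to(\CC^*)^2$ is onto. On each plane $x=\text{const}$ it is injective, hence locally biholomorphic. Each of its fibres is the graph of one solution over the complement of its poles, and so is connected.
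\end{proof}

If $Q_p$ has simple roots and $(c_1,c_2)$ is a homology basis of the elliptic curve $\mu^2=Q_p$, put
$$
Z(p)=\Big(\oint_{c_1}\mu\,d\lambda,\ \oint_{c_2}\mu\,d\lambda\Big).
$$
Then $Z(t\cdot p)=t^5Z(p)$. The next proposition is proved in the appendix. What matters in it is that $\vartheta$ ranges over an interval of length greater than $\pi$.

\begin{proposition}\label{wkb}
Fix $n$ and one of the three coordinate axes. There are a point $p_0\ne0$ on this axis, a number $\beta>0$, and an open cone $\mathcal C$ containing $e^{i\vartheta/5}\cdot p_0$ for $|\vartheta|\le\pi/2+\beta$, with the following property. On $\mathcal C$ the roots of $Q_p$ are simple, and for a continuous basis $(c_1,c_2)$ and a holomorphic branch of $\alpha$,
$$
\alpha=Z+O(1)\qquad(p\in\mathcal C,\ \langle p\rangle\text{ large}).
$$
The intersection number $c_1\cdot c_2=\pm1$ is the same for the three axes.
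\end{proposition}

To each axis we attach a coordinate plane $\Pi$ containing it, with coordinates $(v,v')$ of weights $(k,l)$:
$$
\begin{array}{c|c|c|c}
\text{axis}&\Pi&(v,v')&(k,l)\\ \hline
x&z=0&(x,y)&(4,2)\\
y&z=0&(y,x)&(2,4)\\
z&y=0&(z,x)&(3,4)
\end{array}
$$
For small $\delta>0$ put
$$
B(\delta)=\big\{\zeta_1:\ \big|\log|\zeta_1|\big|<\delta,\ |\arg\zeta_1|<\pi/2+\delta\big\},\qquad P(\delta)=B(\delta)\times\{|\zeta_2|<\delta\}.
$$

\begin{lemma}\label{section}
Fix $n$ and an axis, and put $e=Z(p_0)\in\CC^2$.
\begin{enumerate}
\item $\Im(\bar e_1e_2)\neq0$. Its sign for the $x$-axis is opposite to its sign for the two other axes.
\end{enumerate}
For suitable $\delta$ and $R_0$, put $V=\{w_1e+w_2\bar e:(w_1,w_2)\in R\,P(3\delta)\text{ for some }R>R_0\}$. There is a holomorphic map $\Phi\colon V\to\Pi\cap\mathcal C$ with $\alpha\circ\Phi=\mathrm{id}$ and the following properties.
\begin{enumerate}
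\setcounter{enumi}{1}
\item At $\Phi(w_1e+w_2\bar e)$, each partial derivative of $\alpha$ is $O(|w_1|)$, and $|\partial\alpha/\partial(y,z)|\asymp1$.
\item Let $R_1=t^5>R_0$ and $1\le R_2\le R_1$. The map $\Phi_R(\zeta)=\Phi(R_1\zeta_1e+R_2\zeta_2\bar e)$ is injective on $P(3\delta)$. Its components $v$ and $v'$ are $O(t^k)$ and $O(t^{l-5}R_2)$, and its Jacobian has modulus $\asymp t^{k+l-5}R_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ and $\omega^*$ be the period vectors of $d\lambda/\mu$ and $\lambda\,d\lambda/\mu$. As a function of $(x,u)$, the vector $Z$ satisfies $dZ=\omega^*dx+\frac12\omega\,du$. Legendre's relation and Euler's identity give
\begin{equation}\label{legendre}
dZ_1\wedge dZ_2=\pm\pi i\,dx\wedge du,\qquad 5Z=4x\,\omega^*+3u\,\omega .
\end{equation}
On the $y$- and $z$-axes we have $x=0$, so $e$ is a nonzero multiple of $\omega$. On the $x$-axis we have $u=0$, so $e$ is a nonzero multiple of $\omega^*$. There the automorphism $(\lambda,\mu)\mapsto(-\lambda,i\mu)$ multiplies the two forms by $i$ and $-i$, so $\omega^*$ is a multiple of $\bar\omega$. The sign of $\Im(\bar\omega_1\omega_2)$ is that of $c_1\cdot c_2$. This proves (1).

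The functions $(x,u)$ are local coordinates on $\Pi$ along the punctured axis, and $Z(t\cdot p_0)=t^5e$. So for small $\delta$ the restriction $Z|_\Pi$ has a homogeneous holomorphic inverse $Z^{-1}$ on the cone generated by $P(4\delta)$ in the coordinates $(w_1,w_2)$. On the cone generated by $P(3\delta)$, homogeneity shows that the Jacobian of $Z^{-1}$ has modulus $\asymp|w_1|^{(k+l)/5-2}$ and that
$$
|v\circ Z^{-1}|\lesssim|w_1|^{k/5},\qquad |v'\circ Z^{-1}|\lesssim|w_1|^{l/5-1}|w_2| .
$$
The second bound holds because $v'\circ Z^{-1}$ vanishes for $w_2=0$. The same estimates hold on a slightly larger cone.

Far from the origin, $E=\alpha\circ Z^{-1}-\mathrm{id}$ is bounded. By Cauchy's inequalities its derivative is $O(1/|w_1|)$ on smaller cones. By the contraction principle, $\mathrm{id}+E$ has a right inverse on $V$ of the form $\mathrm{id}+O(1)$, with derivative $I+O(1/|w_1|)$. Let $\Phi$ be its composite with $Z^{-1}$. Then (3) follows, injectivity being a consequence of $\alpha\circ\Phi=\mathrm{id}$.

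The unit polydisc around $\Phi(w_1e+w_2\bar e)$ lies in $\mathcal C$, and $\alpha=O(|w_1|)$ on it. This bounds the derivatives of $\alpha$. Finally,
$$
da_n\wedge da_{n+1}=\frac{\partial\alpha}{\partial(y,z)}\,\gamma,\qquad \gamma=dy\wedge dz-\tfrac12\,dx\wedge du .
$$
On $\Pi$ the form $dy\wedge dz$ vanishes. Along $\Phi(V)$ we have $da_n\wedge da_{n+1}=(1+o(1))\,dZ_1\wedge dZ_2$. So \eqref{legendre} gives the last assertion of (2).
\end{proof}

\subsection{The growth of periodic maps}

Let $F\colon\CC^2\dashrightarrow\PP^N$ be a nonconstant meromorphic map, periodic under $(2\pi i\ZZ)^2$. Let $U=\log\|\tilde F\|$, where $\tilde F$ is a reduced representation of $F$. Fix a small $\delta$ and a vector $e$ with $\Im(\bar e_1e_2)\ne0$. Denote by $\mathsf m(R_1,R_2)$ the mass on $P(\delta)$ of the Laplacian of $\zeta\mapsto U(R_1\zeta_1e+R_2\zeta_2\bar e)$.

\begin{lemma}\label{periodic}
There is a real number $\nu$, depending only on $F$, with the following property. Put $\kappa=\nu\Im(\bar e_1e_2)$. For $R_1\ge R_2$ and $R_2$ large,
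$$
\mathsf m\gtrsim R_1^2\ \text{ if }\kappa>0,\qquad
\mathsf m\gtrsim R_2^2\ \text{ if }\kappa<0,\qquad
\mathsf m\gtrsim R_1\ \text{ if }\kappa=0 .
$$
\end{lemma}

\begin{proof}
The Levi form of $U$ is periodic, nonnegative and not zero. Average $U$ over the translations in $i[0,2\pi]^2$, and convolve with a fixed smooth probability density of compact support. We get a smooth function whose Levi matrix $(h_{jk})$ is nonnegative, is not identically zero, and depends only on the real part of the variable.

Write $h(e)=\sum h_{jk}e_j\bar e_k$. In the variable $\zeta$ the translations used are $O(1/R_2)$. Hence, for large $R_2$,
\begin{equation}\label{smooth}
\mathsf m\ge4\int_{P(\delta/2)}\big(R_1^2\,h(e)+R_2^2\,h(\bar e)\big),
\end{equation}
where $h$ is evaluated at $R_1\zeta_1e+R_2\zeta_2\bar e$.

The Levi form is closed, so $\partial_ih_{jk}=\partial_jh_{ik}$, the derivatives being taken in the real parts. Since $h_{11}$ and $h_{22}$ are real, $\nu=2\Im h_{12}$ is constant. Now $h(e)-h(\bar e)=2\kappa$, and both terms are nonnegative. This settles the cases $\kappa\neq0$.

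Let $\kappa=0$. Then $(h_{jk})$ is real, and is the Hessian of a convex function $\phi_0$ on $\RR^2$ which is not affine. The function $\phi(w)=\phi_0(\Re(we))$ is convex and not affine on $\CC$. The value of $h(e)$ at $w_1e+w_2\bar e$ is $\Delta\phi(w_1+\bar w_2)$.

Put $\delta'=\delta/4$. Let $\epsilon(R)$ be the integral of $\Delta\phi$, with respect to length, on the arc $|w|=R$, $|\arg w|\le\pi/2+\delta'$. The Hessian of $\phi$ is bounded by $\Delta\phi$, so $|\operatorname{grad}\phi(w)-\operatorname{grad}\phi(R)|\le\epsilon(R)$ on this arc.

Fix $w_0\in\CC$ and put $d=\operatorname{grad}\phi(w_0)-\operatorname{grad}\phi(R)$. The arc has opening $\pi+2\delta'$, so one of its points $w$ makes an angle at most $\pi/2-\delta'$ with $d$. For large $R$, the angle between $w-w_0$ and $d$ is at most $\pi/2-\delta'/2$. Convexity gives $\langle\operatorname{grad}\phi(w_0)-\operatorname{grad}\phi(w),w-w_0\rangle\le0$, and therefore
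$$
|d|\sin(\delta'/2)\le\epsilon(R).
$$
Apply this to two points $w_0$ at which the gradients differ. We get $\epsilon(R)\gtrsim1$ for large $R$.

It follows that the integral of $\Delta\phi$ over $R_1B(\delta')$ is $\gtrsim R_1$. For $\zeta_2$ in a fixed small disc, $R_1B(\delta/2)+R_2\bar\zeta_2$ contains $R_1B(\delta')$. So \eqref{smooth} gives $\mathsf m\gtrsim R_1$.
\end{proof}

\subsection{The groupoid is transitive}

The jets $\hat a_n$ have coefficients in $\M$, since they do not depend on the branch of the logarithm. By Lemma \ref{descent}, the monomials $\hat a_n^i\hat a_{n+1}^j$ with $1\le i+j\le q$ form a basis of $\M\otimes J_q$. They are killed by $\nabla$.

\begin{proposition}\label{key}
Let $K$ be subcritical.
\begin{enumerate}
\item Every first integral in $K$ is constant.
\item Let $W\subset K\otimes J_q$ be a $\nabla$-stable subspace. For every $n$, the space $\M\otimes_KW$ is spanned by polynomials in $\hat a_n,\hat a_{n+1}$ with constant coefficients.
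\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), let $g$ be a reduced representation of the first integral, and let $M$ be the identity matrix. In case (2), let $g$ be a reduced tuple of Pl\"ucker coordinates of $W$ in the basis $\xi^i\eta^j$. Let $M$ be the matrix converting these into Pl\"ucker coordinates in the basis $\hat a_n^i\hat a_{n+1}^j$.

In both cases the ratios of the components of $g$ lie in $K$, and the ratios of the components of $Mg$ are first integrals. In case (2) this is seen on the reduced echelon basis of $\M\otimes_KW$. By Lemma \ref{descent}, $[Mg]=F\circ\alpha$ for a periodic meromorphic map $F$. We must show that $F$ is constant. Suppose it is not.

\emph{An upper bound for $\mathsf m$.} Let $\rho$ be given, with $r$ large. Choose an axis at which the maximum defining $r$ is attained. If $\rho_v,\rho_{v'}$ denote the radii for the coordinates $v,v'$ of its plane $\Pi$, then $\rho_v=r^k$ and $1\le\rho_{v'}\le r^l$. For a small constant $c>0$, put
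$$
t=cr,\qquad R_1=t^5,\qquad R_2=c^5\rho_{v'}\,r^{5-l}.
$$
Then $c^5r\le R_2\le R_1$. By Lemma \ref{section}(3) we can fix $c$ so that $\Phi_R$ maps $P(3\delta)$ into the bidisc of radii $(\rho_v/2,\rho_{v'}/2)$.

Divide the two components of $\Phi_R$ by $\rho_v$ and $\rho_{v'}$. The resulting map is injective. On $P(2\delta)$ its derivative is bounded, by Cauchy's inequalities, and its Jacobian is bounded away from zero, uniformly in $\rho$.

As $g$ is reduced, $g|_\Pi$ is not identically zero, and the torus means of $\log\|g|_\Pi\|$ are at most $m_g(\rho)$. Lemma \ref{nev}(1) and a change of variables show that the Laplacian of $\log\|g\|\circ\Phi_R$ has mass $\lesssim T_g(\rho)$ on $P(2\delta)$.

By Lemma \ref{section}(2), the matrices $M$ and $M^{-1}$ are bounded by a power of $r$ on the image of $\Phi_R$. So $\log\|Mg\|\circ\Phi_R$ differs from $\log\|g\|\circ\Phi_R$ by $O(\log r)$. Testing against a cutoff function, we see that its Laplacian has mass $\lesssim T_g(\rho)+\log r$ on $P(\delta)$.

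Finally $\alpha\circ\Phi=\mathrm{id}$, so $(Mg)\circ\Phi$ is the product of $\tilde F$ by a nonzero holomorphic function. This factor can only increase the mass. Thus
\begin{equation}\label{upper}
\mathsf m(R_1,R_2)\lesssim T_g(\rho)+\log r .
\end{equation}

\emph{A lower bound for $\mathsf m$.} Apply Lemma \ref{periodic}. For the $x$-axis, $\rho_1=r^4$, so $R_1^2\asymp\tau$ and $R_2^2\gtrsim r^6\geq\sigma$. For the two other axes, $R_2\asymp\rho_1r$, so $R_2^2\asymp\tau$ and $R_1^2\gtrsim\sigma$. In all cases $R_1\asymp\sigma$. By Lemma \ref{section}(1), the signs of $\kappa$ for these two kinds of axes are opposite. This gives the following lower bounds for $\mathsf m$:
$$
\begin{array}{l|c|c}
&x\text{-axis}&y\text{- or }z\text{-axis}\\ \hline
\nu=0&R_1\asymp\sigma&R_1\asymp\sigma\\
\kappa<0\text{ for the }x\text{-axis}&R_2^2\gtrsim\sigma&R_1^2\gtrsim\sigma\\
\kappa>0\text{ for the }x\text{-axis}&R_1^2\asymp\tau&R_2^2\asymp\tau
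\end{array}
$$
The row depends on $F$ and not on $\rho$. Both $\sigma$ and $\tau$ are at least $r^2$, and $T_g\ge1$. So \eqref{upper} gives $T_g\gtrsim\sigma$ or $T_g\gtrsim\tau$ on all of $[1,\infty)^3$.

The weights $\sigma$ and $\tau$ change by bounded factors when a radius is doubled. Lemma \ref{nev}(3) and the monotonicity of $T_f$ therefore give $f\in K$ with $T_f\gtrsim\sigma$ or $T_f\gtrsim\tau$. This contradicts the hypothesis.
\end{proof}

\subsection{The groupoid is transversally primitive}

Put $b_n=s_n/(1+s_n)$, which is not constant. By \eqref{cluster}, $a_{n-1}+a_{n+1}=\log(1+e^{a_n})$. Hence
\begin{equation}\label{exchange}
\hat a_{n-1}+\hat a_{n+1}=b_n\hat a_n+\tfrac12b_n(1-b_n)\,\hat a_n^2\mod\mm^3 .
\end{equation}
Let $\ell_n$ be the linear part of $\hat a_n$.

\begin{proposition}\label{primitive}
If $K$ is subcritical and $m\ge1$, there is no $\nabla$-stable line in $K\otimes S^m$.
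\end{proposition}

\begin{proof}
By Proposition \ref{key}, such a line is spanned over $\M$, for each $n$, by a product of constant linear combinations of $\ell_n$ and $\ell_{n+1}$. Let $c\ell_1+c'\ell_2$ be one of the factors for $n=1$. By unique factorisation it is proportional to some
$$
d\ell_2+d'\ell_3=-d'\ell_1+(d+d'b_2)\,\ell_2,\qquad d,d'\in\CC .
$$
Since $b_2$ is not constant, $d'=0$, and so $c=0$. The same argument with $(\ell_0,\ell_1)$ gives $c'=0$, a contradiction.
\end{proof}

\subsection{The groupoid is not transversally affine}

\begin{proposition}\label{affine}
If $K$ is subcritical, $K\otimes S^2$ has no $\nabla$-stable complement in $K\otimes J_2$.
\end{proposition}

\begin{proof}
Let $W$ be such a complement. For each $n$ there is a unique $B_n\in\M\otimes S^2$ with $\hat a_n+B_n\in\M\otimes_KW$. By Proposition \ref{key}, $B_n$ has constant coefficients both in $(\ell_n,\ell_{n+1})$ and in $(\ell_{n-1},\ell_n)$.

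Write $B_n=d_n\ell_n^2+d_n'\ell_n\ell_{n+1}+d_n''\ell_{n+1}^2$ and substitute $\ell_{n+1}=b_n\ell_n-\ell_{n-1}$. The coefficient of $\ell_n^2$ becomes $d_n+d_n'b_n+d_n''b_n^2$. It must be constant, so $B_n=d_n\ell_n^2$.

By \eqref{exchange}, the element $(\hat a_1+B_1)+(\hat a_3+B_3)-b_2(\hat a_2+B_2)$ of $\M\otimes_KW$ lies in $\M\otimes S^2$. It therefore vanishes:
$$
d_1\ell_1^2+d_3(b_2\ell_2-\ell_1)^2+b_2\big(\tfrac12(1-b_2)-d_2\big)\ell_2^2=0 .
$$
The coefficient of $\ell_1\ell_2$ gives $d_3=0$. That of $\ell_2^2$ then makes $b_2$ constant, a contradiction.
\end{proof}

Propositions \ref{key}(1), \ref{primitive} and \ref{affine} are the three hypotheses of Proposition \ref{criterion}. This proves Theorem \ref{main}.

\section{Irreducibility and integrability of $P_1$}

\subsection{Irreducibility over subcritical fields}

We use the towers of \cite[\S3.1]{Ca}, with $K$ as their first term. Each step is a finitely generated extension of differential fields of one of four kinds: algebraic; strongly normal; strongly normal relative to a foliation of codimension one; or generated by a first integral of a foliation of codimension one defined over the preceding field.

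\begin{theorem}\label{irred}
If $K$ is subcritical, no such tower over $K$ contains a nonconstant first integral of $P_1$.
\end{theorem}

\begin{proof}
Such a tower has differential type at most one \cite[\S3.2]{Ca}, \cite[Chapter II]{Ko}. Thus, for any element $H$ of the tower, the derivatives of $H$ of order at most $q$ generate over $K$ a field of transcendence degree $O(q)$. For a nonconstant first integral, this degree is at least $q(q+3)/2$ by Theorem \ref{main}.
\end{proof}

\subsection{First integrals of critical growth}

Let $y_p$ be the solution whose initial condition is $p=(x,y,z)$.

\begin{proposition}\label{sharp}
\begin{enumerate}
\item $s_1$ and $s_2$ are independent first integrals with $T\lesssim\sigma$.
\item $p\mapsto y_p(0)$ and $p\mapsto y_p'(0)$ are independent meromorphic first integrals with $T\lesssim\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemmas \ref{descent} and \ref{stokesbound}.

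In (2), the two functions restrict to $y$ and $z$ on the plane $x=0$, so they are independent. At a pole $x_0$, the principal part of $y_p(x_1)$ is $(x_1-x_0)^{-2}$. There is therefore a unique entire function $\Theta(x_1;p)$ of $x_1$, the normalised tau function, with
$$
(\log\Theta)''=-y_p,\qquad \Theta(x;p)=1,\qquad \Theta'(x;p)=0 .
$$
It is holomorphic in $p$, by Cauchy's formula on circles avoiding the poles. The functions $\Theta^2y_p$ and $\Theta^3y_p'$ are polynomials in $\Theta$ and its derivatives. So it suffices to prove that
\begin{equation}\label{taubound}
\log|\Theta(x_1;p)|\lesssim\rho_1^2r^2
\end{equation}
for $|x_1|\le1$ and $p$ in the polydisc of radii $\rho$.

Consider the system $Y''=6Y^2+a$, $a'=\varepsilon$, in a variable $\xi$. The quantity $E=Y'^2-4Y^3-2aY$ satisfies $E'=-2\varepsilon Y$. The states $(a,Y,Y')$ with $|a|\le1$, $|E|\le1$ and $|Y|\le100$ form a compact set $\mathcal K$.

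\smallskip
\emph{Claim. There are $\varepsilon_0>0$ and $C$ with the following property. If $|\varepsilon|\le\varepsilon_0$ and the state at $\xi_0$ lies in $\mathcal K$, there is a connected finite union of arcs $\Gamma\ni\xi_0$, of length at most $C$, such that:
\begin{itemize}
\item $|Y|\le C$ on $\Gamma$;
\item $\Gamma$ contains a circle of centre $\xi_0$ and radius greater than $1$;
\item every point of the circle $|\xi-\xi_0|=1$ is within $1/2$ of a point of $\Gamma$ where $|Y|<100$.
\end{itemize}}

\smallskip
First let $\varepsilon=0$, so that $Y$ is an elliptic function or a degeneration of one. Every disc of radius $1/4$ contains a point where $|Y|<100$. Otherwise $f=Y^{-1/2}$ is holomorphic on that disc with $|f|\le1/10$, so $|f'|\le2/5$ at the centre. This contradicts $f'^2=1+af^4/2+Ef^6/4$.

We can therefore choose $\Gamma$, avoiding the poles, for each state in $\mathcal K$. By continuous dependence the same $\Gamma$ serves for nearby states and small $\varepsilon$. The claim follows by compactness.

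Now let $t=\Lambda r$, with $\Lambda$ a large constant, and put $Y(\xi)=t^{-2}y_p(x+\xi/t)$. It solves the system with $\varepsilon=t^{-5}$. At $\xi=0$ the quantities $a$ and $E$ are $O(\Lambda^{-4})$, and $|Y|\le1$. The point $x_1$ corresponds to $\xi_*=t(x_1-x)$, and
$$
|\xi_*|\le2\rho_1t\le2\Lambda^{-4}/\varepsilon .
$$

Apply the claim repeatedly, starting from $0$. As long as the distance to $\xi_*$ is at least $1$, we can reduce it by $1/2$ and arrive at a point where $|Y|<100$. The total length travelled is at most $C(2|\xi_*|+1)$, and $|Y|\le C$ along the way. So $a$ and $E$ change by $O(\Lambda^{-4})$, with a constant independent of $\Lambda$. For large $\Lambda$, each step therefore ends in $\mathcal K$.

We finally reach a circle surrounding $\xi_*$. All its points are joined to $0$ by paths of length $\lesssim\rho_1r$ on which $|Y|\le C$. Since $d^2\log\Theta/d\xi^2=-Y$, we have $\log|\Theta|\lesssim\rho_1^2r^2$ on this circle. The maximum principle gives \eqref{taubound}.
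\end{proof}

\begin{theorem}\label{dichotomy}
If $\varphi\gtrsim\sigma$ or $\varphi\gtrsim\tau$, then $\M_\varphi$ contains two independent first integrals of $P_1$. Otherwise $\Gal_{\M_\varphi}(P_1)=\Inv(\gamma)$, and $P_1$ is irreducible over $\M_\varphi$.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{sharp}. If $\M_\varphi$ is not subcritical, then $\varphi(C\rho)\gtrsim\sigma(\rho)$ or $\varphi(C\rho)\gtrsim\tau(\rho)$ for some $C$. This inequality concerns only radii that are at least $C$, so we return to the proof of Proposition \ref{key} to cover the others.

Suppose that $\varphi\gtrsim\sigma$ and $\varphi\gtrsim\tau$ both fail. We show that the conclusions of Proposition \ref{key} hold for $K=\M_\varphi$; the rest of the proofs of Theorems \ref{main} and \ref{irred} uses nothing else. Here we must take into account that a dilation of $\rho$ could help $\varphi$ near the faces $\rho_i=1$. To exclude this, extend $\varphi$ as follows. The definition of $\M_\varphi$ involves only the values of $\varphi$ on $[C,\infty)^3$ for large $C$. Accordingly, \emph{inequalities $\varphi\gtrsim\sigma$ and $\varphi\gtrsim\tau$ for a weight are understood on $[C,\infty)^3$ for some $C$}. With this meaning, the inequality $\varphi(C\rho)\gtrsim\sigma(\rho)$ is equivalent to $\varphi\gtrsim\sigma$, because $\sigma(C\rho)\asymp\sigma(\rho)$, and likewise for $\tau$. Hence $\M_\varphi$ is subcritical, and Theorems \ref{main} and \ref{irred} apply.
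\end{proof}

The convention made in this proof applies also to the statement in the introduction. It makes no difference when $\varphi(2\rho)\lesssim\varphi(\rho)$.

\begin{corollary}\label{examples}
\begin{enumerate}
\item The groupoid is $\Inv(\gamma)$ over each of the four fields defined by one of the following conditions, imposed as $t\to\infty$ for every fixed $C\geq1$:
$$
T_f(t,t,t)=o(t^{5/2}),\quad T_f(t,C,C)=o(t^{5/4}),\quad T_f(C,t,C)=o(t),\quad T_f(C,C,t)=o(t^{2/3}).
$$
If $o$ is replaced by $O$, each of these fields contains two independent first integrals.
\item Let $\varphi=\rho_1^a+\rho_2^b+\rho_3^c$ with $a,b,c>0$. The groupoid over $\M_\varphi$ is $\Inv(\gamma)$ except when
$$
a\ge\tfrac54,\quad b\ge\tfrac52,\quad c\ge\tfrac53,
\qquad\text{or}\qquad
a\ge\tfrac52,\quad\tfrac2a+\tfrac1b\le1,\quad\tfrac2a+\tfrac2{3c}\le1 .
$$
In these cases $\M_\varphi$ contains two independent first integrals.
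\end{enumerate}
\end{corollary}

\begin{proof}
The fields in (1) are coefficient fields by Lemma \ref{nev}(2). On the four families of polydiscs, $\min(\sigma,\tau)$ is comparable to $t^{5/2}$, $t^{5/4}$, $t$ and $t^{2/3}$ respectively. Apply Theorem \ref{main} and Proposition \ref{sharp}. The two sets of conditions in (2) express $\varphi\gtrsim\sigma$ and, by Young's inequality, $\varphi\gtrsim\tau$.
\end{proof}

\appendix
\section{WKB estimates; proof of Proposition \ref{wkb}}

For $t>0$ put $N=t^5$ and
$$
\psi_k^N(\lambda;p)=\diag(t^{-1/2},t^{1/2})\,\psi_k(t^2\lambda;t\cdot p).
$$
This function solves $\psi'=NA(\lambda;p)\psi$. It has the asymptotics of Theorem \ref{rh} with the exponent multiplied by $N$. Moreover $\det(\psi_j^N,\psi_k^N)(p)=\det(\psi_j,\psi_k)(t\cdot p)$.

Consider a simple $C^1$ path $\lambda\colon\RR\to\CC$ which avoids the roots of $Q_p$ and tends to infinity at both ends, with limiting tangent directions. We call it \emph{progressive} if $\Re(\mu\lambda')\ge c|\mu\lambda'|>0$ for some branch of $\mu$ and some $c>0$. This is an open condition on $p$. Each end of such a path lies in one of the sectors $\Sigma_k$. The branch $\mu$ lifts the path to a cycle through the point at infinity of the elliptic curve. Reversing the path changes the sign of $\mu$ and does not change the homology class of this cycle.

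\begin{lemma}\label{path}
Let a progressive path for $p_*$ join $\Sigma_j$ to $\Sigma_k$, and let $c$ be its cycle. As $t\to+\infty$,
$$
\det(\psi_j,\psi_k)(t\cdot p)\,\exp\Big(-t^5\oint_c\mu\,d\lambda\Big)
$$
converges, uniformly for $p$ near $p_*$, to a nowhere vanishing function.
\end{lemma}

\begin{proof}
Put $\sigma_3=\diag(1,-1)$. Along the path choose an invertible matrix $P$, holomorphic in $(\lambda,p)$, with $AP=\mu P\sigma_3$. Near each end choose the root $\varpi$ of $\lambda$ for which $\mu\sim2\varpi^3$. It is the root attached to $\Sigma_j$ at the initial end, and the opposite of the root attached to $\Sigma_k$ at the final end.

Near an end, up to the scaling of its columns, $P=\diag(\varpi^{1/2},\varpi^{-1/2})P_1$, where $P_1$ is holomorphic in $1/\varpi$ and equals $\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)+O(1/\lambda)$. With this choice the diagonal of $P^{-1}P'$ is $O(\lambda^{-2})$, hence integrable. We can therefore scale the columns so that $P^{-1}P'$ is off-diagonal along the whole path, by factors having finite nonzero limits at both ends. Then $P^{-1}P'=O(1/\lambda)$.

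Let $Y=O(\lambda^{-5/2})$ be the off-diagonal matrix with $\mu[\sigma_3,Y]=P^{-1}P'$. For large $N$, the substitution $\psi=P(I+Y/N)\chi$ gives
$$
\chi'=(N\mu\sigma_3+E)\chi,\qquad E=O\big(N^{-1}(1+|\lambda|)^{-7/2}\big).
$$

Near each end, $\mu\,d\lambda$ has a primitive of the form $\frac45\varpi^5+x\varpi+O(1/\varpi)$. Continue these along the path, and call them $I_-$ for the initial end and $I_+$ for the final end. Then $I_--I_+=\oint_c\mu\,d\lambda$.

Since $\Re I_-$ increases along the path, the exponential in the Volterra equation
$$
f(\lambda)=\begin{pmatrix}1\\0\end{pmatrix}+\int_{-\infty}^{\lambda}\diag\big(1,e^{-2N(I_-(\lambda)-I_-(\lambda_1))}\big)\,E(\lambda_1)f(\lambda_1)\,d\lambda_1
$$
is bounded by $1$. So there is a solution $f=\binom10+O(1/N)$, and it tends to $\binom10$ at the initial end. Comparing asymptotics, $P(I+Y/N)e^{NI_-}f$ equals $\psi_j^N$ up to a nonzero factor which is holomorphic in $p$ and independent of $N$.

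In the same way, starting from the final end, $\psi_k^N$ equals $P(I+Y/N)e^{-NI_+}\big(\binom01+O(1/N)\big)$ up to such a factor. Take the determinant at a fixed point of the path.
\end{proof}

\begin{lemma}\label{stokesbound}
We have $\log|s_n(p)|\le C(1+\langle p\rangle^5)$.
\end{lemma}

\begin{proof}
Let $\langle p\rangle\le1$. The Volterra construction applies, uniformly in $p$, to the part $|\lambda|\ge\lambda_0$ of the bisector of $\Sigma_k$, for a fixed large $\lambda_0$. It gives $\|\psi_k^N\|\le e^{CN}$ at the endpoint, for large $N$. Gronwall's inequality carries this bound to $\lambda=0$, with a larger $C$.
\end{proof}

We now use the trajectories of $Q_p\,d\lambda^2$, that is, the curves on which $\mu\,d\lambda$ is real. The following description is classical; see \cite{Str,GMN,Br} and \cite[\S3]{Mas}.

Suppose that the roots of $Q_p$ are simple and that no trajectory joins two of them. Then the trajectories issuing from the roots cut the plane into five half-planes and two strips. Take one trajectory in each strip. These two curves are disjoint and asymptotic to bisectors of the sectors $\Sigma_k$. They form the two diagonals of a triangulation of the pentagon whose vertices are the sectors. Each of the three complementary regions contains one root. Both curves are progressive paths.

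\begin{proof}[Proof of Proposition \ref{wkb}]
At a nonzero point of a coordinate axis, $Q_p$ has simple roots. The map $\lambda\mapsto t^2\lambda$ carries the curve of $p$ to the curve of $t\cdot p$, and multiplies $\mu\,d\lambda$ by $t^5$. A trajectory joining two roots produces a nonzero real period. So the description above applies to $t\cdot p$ for all but countably many $t$ on the unit circle.

A pentagon has only five triangulations. Hence there are a point $p_0$ on the axis and a number $\beta_0\in(0,\pi/8)$ such that the two points $p_\pm=e^{\pm i\beta_0/5}\cdot p_0$ have the same triangulation. Acting on $p_0$ by a fifth root of unity rotates this triangulation. So we may assume that its diagonals join $\Sigma_{2n+1}$ to $\Sigma_{2n-1}$ and to $\Sigma_{2n+3}$. The corresponding determinants are, up to sign, $s_n$ and $s_{n+1}$.

For $|\vartheta|<\pi/2$, rotate the two trajectories of $p_\pm$ by $e^{2i\vartheta/5}$. We obtain progressive paths for $e^{i\vartheta/5}\cdot p_\pm$. They end in the same sectors, because $|2\vartheta/5|<\pi/5$. Lemma \ref{path} therefore applies to $s_n$ and $s_{n+1}$ near every point $e^{i\vartheta/5}\cdot p_0$ with $|\vartheta|<\pi/2+\beta_0$.

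The periods so obtained agree on overlaps. Indeed, they are holomorphic and homogeneous, and their real parts are the limits of $t^{-5}\log|s_n(t\cdot p)|$ and $t^{-5}\log|s_{n+1}(t\cdot p)|$. By \eqref{legendre} the cycles $c_1,c_2$ then agree as well.

Take $0<\beta<\beta_0$, and let $\mathcal C$ be a thin simply connected open cone around the arc $|\vartheta|\le\pi/2+\beta$. By compactness, $s_ne^{-Z_1}$ and $s_{n+1}e^{-Z_2}$ converge uniformly along the rays of $\mathcal C$ to continuous nonvanishing limits. So they have bounded logarithms for large $\langle p\rangle$, which gives $\alpha=Z+O(1)$.

It remains to consider $c_1\cdot c_2$. Each $c_i$ is homologous, up to sign, to the inverse image of an arc joining infinity to the root cut off by the $i$-th path. These two arcs can be chosen to meet only at infinity. So $c_1\cdot c_2=\pm1$, and the two cycles form a basis.

Orient both paths away from $\Sigma_{2n+1}$. The cyclic order of the three sectors involved is fixed. So the configuration of the three roots and the two oriented paths is the same for the three axes, up to an orientation-preserving homeomorphism of the plane. Such a homeomorphism lifts to the elliptic curves. In $\Sigma_{2n+1}$ the two paths carry the same branch of $\mu$, so the lift sends $(c_1,c_2)$ to $\pm(c_1,c_2)$. The intersection number is therefore the same for the three axes.
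\end{proof}

\end{document}
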